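\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sZ}{{\mathcal Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\divf}{\operatorname{div}}
\newcommand{\red}{{\rm red}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Zero-cycles with reduced modulus via tame symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Binda and Krishna that, in
positive characteristic, the Chow group of 0-cycles with reduced modulus on a
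smooth projective variety is the Suslin homology of the complement of the
divisor. The proof is a computation with tame symbols on a curve, and it works
over every perfect field. We also show, by the residue theorem, that the
statement fails in characteristic zero for three concurrent lines in the plane.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}
Two groups of 0-cycles are attached to a smooth projective variety with a
divisor: the Chow group with modulus, and the Suslin homology of the complement.
They have the same generators, and their relations differ only at the points
where a curve fails to cross the divisor transversely. The known proofs that
they agree, for a reduced divisor in positive characteristic, pass through
algebraic $K$-theory. The purpose of this note is to compare the relations
directly.

\subsection{Reduced modulus vs. Suslin homology}\label{sec:Results}
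Let $X$ be a smooth projective variety over a field $k$, let $D \subset X$ be an
effective Cartier divisor, and put $U = X \setminus D$. The identity on
0-cycles induces a surjection
\[
\lambda_{X|D} \colon \CH_0(X|D) \surj H^{sus}_0(U).
\]

\begin{thm}\label{thm:Main}
Suppose that $D$ is reduced.
\begin{enumerate}
\item
If $k$ is perfect of characteristic $p > 0$, then $\lambda_{X|D}$ is an
isomorphism.
\item
If $k$ is algebraically closed of characteristic zero and is not algebraic over
$\Q$, then $\lambda_{X|D}$ is not injective for $X = \P^2_k$ and
$D = \{x_0x_1(x_0-x_1) = 0\}$.
\end{enumerate}
\end{thm}

This contains both parts of \cite[Thm.~1.1]{BK}, where $k$ is algebraically
closed. The transcendence condition in (2) is needed, by
\cite[Thm.~1.1(4)]{BK2}. We also record the companion result
\cite[Thm.~1.2]{BK}, without its hypotheses on $k$ and on the components of $D$.

\begin{thm}\label{thm:Coeff}
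Let $k$ and $D$ be arbitrary. If ${\rm char}(k) = p > 0$, then
$\lambda_{X|D}[\tfrac1p]$ is an isomorphism. If ${\rm char}(k) = 0$, then
$\lambda_{X|D}/m$ is an isomorphism for all $m \neq 0$.
\end{thm}

\subsection{Earlier proofs}\label{sec:Earlier}
Binda and Krishna \cite{BK} embed $\CH_0(X|D)$ in the Chow group of the double
of $X$ along $D$. They compare the latter with motivic cohomology by means of
$K$-theory, and control the torsion by theorems of Roitman type. Their
counterexample is a cuspidal cubic, which they treat by Bloch's formula and
the computation of $SK_1$ of a cusp. In \cite{BK2}, they handle simple normal
crossing divisors over any field by comparing $K$-theory with homotopy
$K$-theory.

The work closest to ours is that of Nakamura \cite{Nak}, who proved
Theorem~\ref{thm:Main}(1) over perfect fields. He also treats some normal
surfaces, which we do not. After reducing to surfaces, he uses Bloch's formula
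with modulus, resolution of singularities, cdh descent for homotopy $K$-theory,
the computation of the obstruction to excision, the results of Dennis and Stein
on $K_2$, and the normal crossing case from \cite{BK2}.

So in part (1) it is the proof that is new, and it uses none of these results.
Besides the usual presentation of $H^{sus}_0(U)$, it needs only the reciprocity
formula \eqref{eqn:Gersten} for tame symbols, Bertini's theorem, and the
Riemann--Roch theorem for curves.

\subsection{Overview of proofs}\label{sec:Overview}
Bertini's theorem reduces Theorem~\ref{thm:Main}(1) to the case of a smooth
curve on a surface. There we show that the class of a Suslin relation in
$\CH_0(X|D)$ is a value $\theta(\alpha,\beta)$ of a Steinberg symbol on the
rational functions of the curve $D$. Here $\beta$ equals $1$ on a finite set
$\Sigma$ containing the singular points of $D$. The modulus condition makes
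$\theta$ vanish when $\beta$ is very close to $1$ along $\Sigma$. Over a perfect
field of characteristic $p$, the Steinberg relation then makes it vanish
whenever $\beta$ equals $1$ on $\Sigma$. For part (2), we integrate 0-cycles
against one explicit absolute differential form.

Several ingredients are borrowed. The local terms in \S~\ref{sec:Local} and
the relations among them are variants of tools of Kerz and Saito
\cite[\S~1]{KS}. Proposition~\ref{prop:Pairing} is modeled on the reciprocity
laws that Bass, Milnor and Serre attach to Mennicke symbols \cite{BMS}.
Lemma~\ref{lem:Continuous} is a semilocal form of a classical argument on
continuous symbols (see \cite[Appendix]{Milnor}, \cite{Graham} and \cite{DS}).
The reduction to surfaces is the one used in \cite{BK}, \cite{BK2} and
\cite{Nak}. The form in \S~\ref{sec:Char-0} is logarithmic in the sense of
K.~Saito \cite{Saito}, and the $K$-theory of lines in the plane was studied by
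Roberts \cite{Roberts}.

We fix definitions in \S~\ref{sec:Prelim}, settle the case of surfaces in
\S~\ref{sec:Surface}, and prove the two theorems in \S~\ref{sec:Proofs}.

\subsection*{Notations and conventions}
The group of 0-cycles on $U$ is $\sZ_0(U)$, and $\sI_D$ is the ideal sheaf of
$D$. Intersections are scheme-theoretic. Points of curves and surfaces are
closed unless they are called generic.

\section{Preliminaries: cycle groups and symbols}\label{sec:Prelim}

\subsection{The two groups of 0-cycles}\label{sec:Groups}
Let $k$, $X$, $D$ and $U$ be as in \S~\ref{sec:Results}. A \emph{test curve} is
a finite morphism $\nu \colon C \to X$ from an integral normal projective curve
such that $\nu(C) \not\subset D$. A function $f \in k(C)^\times$ \emph{has
modulus} an effective divisor $E$ if $v_P(f-1) \ge v_P(E)$ for all $P \in E$.

The group $\CH_0(X|D)$ is the quotient of $\sZ_0(U)$ by the cycles
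$\nu_*\divf(f)$, where $\nu$ is a test curve and $f$ has modulus $\nu^*D$.
Replacing $\nu^*D$ by $(\nu^*D)_\red$ gives $H^{sus}_0(U)$. This is
\cite[Thm.~5.1]{Schmidt}, and it serves as the definition in \cite{BK}. Thus
the kernel of $\lambda_{X|D}$ is generated by the classes
\begin{equation}\label{eqn:Generators}
[\nu_*\divf(f)], \qquad \mbox{where $f(P) = 1$ for all $P \in \nu^{-1}(D)$.}
\end{equation}

Let $g \colon Y \to X$ be a morphism from a smooth projective variety with
$g(Y) \not\subset D$. Then $g_*$ induces a map $\CH_0(Y|g^*D) \to \CH_0(X|D)$.
Indeed, the composite of a test curve with $g$ is either a test curve or
constant, and principal divisors have degree zero.

\begin{lem}\label{lem:Kernel}
The kernel of $\lambda_{X|D}$ is $p$-primary torsion if ${\rm char}(k) = p > 0$,
and divisible if ${\rm char}(k) = 0$.
\end{lem}
\begin{proof}
For a fixed $\nu$, the class \eqref{eqn:Generators} depends only on the image
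of $f$ in the group $1 + \mathfrak n$, where $\mathfrak n$ is the nilradical of
the Artinian ring $\sO(\nu^*D)$. Every element of this group is the image of
some $f$. The group is killed by a power of $p$ in characteristic $p$, and is
divisible in characteristic zero.
\end{proof}

\subsection{Steinberg symbols}\label{sec:Symbols}
Let $K$ be a finite product of fields and $M$ an abelian group. A
\emph{Steinberg symbol} is a bimultiplicative map
$\theta \colon K^\times \times K^\times \to M$ such that
$\theta(\alpha, 1-\alpha) = 0$ whenever $\alpha, 1-\alpha \in K^\times$.
For a discrete valuation $v$ on a factor of $K$, the tame symbol
\[
\partial_v(\alpha,\beta) = (-1)^{v(\alpha)v(\beta)}
\,\overline{\beta^{v(\alpha)}\alpha^{-v(\beta)}} \in k(v)^\times
\]
is an example. If $X$ is a smooth integral surface and $a, b \in k(X)^\times$,
then
\begin{equation}\label{eqn:Gersten}
\sum_Z \divf\big(\partial_Z(a,b)\big) = 0 \quad \mbox{in $\sZ_0(X)$},
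\end{equation}
where $Z$ runs over the integral curves on $X$ (see, e.g., \cite[\S~8.1]{GS}).

\begin{lem}\label{lem:Continuous}
Let $B$ be a finite product of semilocal Dedekind domains, none of them a
field. Assume that $B$ has characteristic $p > 0$ and perfect residue fields.
Let $J$ be its Jacobson radical and $K$ its total ring of fractions. If a
Steinberg symbol $\theta$ on $K$ vanishes on $K^\times \times (1+J^n)$ for some
$n$, then it vanishes on $K^\times \times (1+J)$.
\end{lem}
\begin{proof}
Let $W \subset M$ be the subgroup generated by $\theta(K^\times \times (1+J))$.
Since $(1+J)^{p^r} \subset 1+J^{p^r}$, it is killed by a power of $p$. It is
therefore enough to prove $W = pW$. Replacing $M$ by $M/pW$, we may assume
$pW = 0$ and must show $W = 0$.

By descending induction, suppose that $\theta$ vanishes on
$K^\times \times (1+J^{n+1})$ for some $n \ge 1$. Modulo $1+J^{n+1}$, the group
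$1+J^n$ is generated by elements $1-b$, where $b \in K^\times$ satisfies
$v_P(b) = n$ at one maximal ideal $P$ and $v_Q(b) > n$ at all the others. Fix
such a $b$ and put $h = \theta(-,1-b)$. We have to show that $h = 0$.

If $p \mid n$, then $b \equiv c^p \bmod J^{n+1}$ for some $c \in J$, because
$k(P)$ is perfect. Hence $h = p\,\theta(-,1-c) = 0$.

Let $p \nmid n$. If $b' \in K^\times$ and $b' \equiv b \bmod J^{n+1}$, then
$h(b') = \theta(b',1-b') = 0$. Given $\gamma \in K^\times$ with
$v_P(\gamma-1) > 0$, we can choose such a $b'$ with $v_Q(\gamma b') > n$ for all
$Q \neq P$. Then $\gamma b' \equiv b \bmod J^{n+1}$ as well, so $h(\gamma) = 0$.
Since $h$ also kills $p$-th powers and $k(P)$ is perfect, $h$ factors through
$v_P \colon K^\times \to \Z/p$. Finally, $h(b) = 0$ and $v_P(b) = n$ generates
$\Z/p$. So $h = 0$.
\end{proof}

\section{Symbols on the boundary of a surface}\label{sec:Surface}
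In this section, $k \neq \F_2$ is a perfect field, $X$ is a smooth integral
projective surface over $k$, and $D \subset X$ is a nonempty reduced divisor.
We put $M = \CH_0(X|D)$ and let $K$ be the product of the function fields of
the components of $D$. The goal is Proposition~\ref{prop:Surface}.

\subsection{Local terms and reciprocity}\label{sec:Local}
For a finite set $T \subset D$, let $A_T$ be the semilocal ring of $X$ at $T$
and at the generic points of $D$. Write $A = A_\emptyset$, and let
$a \mapsto \bar a$ be the restriction map $A \to K$. The image of $A_T$ consists
of the elements of $K$ that are regular on $T$. For $a \in A^\times$
(resp.\ $\alpha \in K^\times$), let $|a|$ (resp.\ $|\alpha|$) be the finite set
of points $x \in D$ at which it is not a unit of $\sO_{X,x}$
(resp.\ $\sO_{D,x}$).

Let $Z \not\subset D$ be an integral curve on $X$ that meets $D$. The map
$f \mapsto [\divf(f)]$ from $\sO_{Z,Z \cap D}^\times$ to $M$ kills the functions
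congruent to $1$ modulo $\sI_D$. So it factors through
$\prod_x \sO^\times_{Z \cap D, x}$, and we can write
\begin{equation}\label{eqn:Local}
[\divf(f)] = \sum_{x \in Z \cap D} \langle Z, f \rangle_x ,
\end{equation}
with homomorphisms
$\langle Z, - \rangle_x \colon \sO^\times_{Z \cap D, x} \to M$.
Put $\langle Z, - \rangle_x = 0$ if $x \notin Z$. By linearity, this defines
$\langle Z, b \rangle_x$ for $x \in D$, for $b \in \sO_{X,x}^\times$, and for any
divisor $Z$ having no component in $D$. The following facts are immediate.
\begin{enumerate}
\item[(i)]
$\langle Z, b \rangle_x$ depends only on $b$ modulo $\sI_D$, and only on $b$
modulo a power of $\mathfrak m_x$ determined by $Z$.
\item[(ii)]
If $Z$ has a local equation $a \in \sO_{X,x}$ and
$b \equiv 1 \bmod (a) + \sI_D$, then $\langle Z, b \rangle_x = 0$.
\end{enumerate}

\begin{lem}\label{lem:Reciprocity}
If $a, b \in A^\times$ and $|a| \cap |b| = \emptyset$, then
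\[
\sum_{x \in |a|} \langle \divf a, b \rangle_x =
\sum_{x \in |b|} \langle \divf b, a \rangle_x .
\]
\end{lem}
\begin{proof}
Consider the terms of \eqref{eqn:Gersten}. If $Z \subset D$, then
$\partial_Z(a,b) = 1$. If $Z \cap D = \emptyset$, the term is zero in $M$. For
any other $Z$, one of $v_Z(a)$ and $v_Z(b)$ is zero. Then $\partial_Z(a,b)$ is
$b^{v_Z(a)}$ or $a^{-v_Z(b)}$, and it is a unit along $Z \cap D$. Now apply
\eqref{eqn:Local}.
\end{proof}

\begin{prop}\label{prop:Pairing}
For $\alpha, \beta \in K^\times$ and $x \in D \setminus |\beta|$, choose lifts
$a, b \in A^\times$ with $x \notin |b|$. Then
$(\alpha,\beta)_x := \langle \divf a, b \rangle_x$ is independent of the lifts,
is bimultiplicative, and has the following properties.
\begin{enumerate}
\item
If $\alpha$ is regular at $x$ and $\beta \equiv 1 \bmod \alpha\sO_{D,x}$, then
$(\alpha,\beta)_x = 0$. In particular, $(\alpha,\beta)_x = 0$ for
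$x \notin |\alpha|$.
\item
If $|\alpha| \cap |\beta| = \emptyset$, then
$\sum_{x \in |\alpha|} (\alpha,\beta)_x = \sum_{x \in |\beta|} (\beta,\alpha)_x$.
\end{enumerate}
\end{prop}
\begin{proof}
Independence of $b$ follows from (i). For independence of $a$, we must show
that $\langle \divf a, b \rangle_x = 0$ when $\bar a = 1$. We may assume
$x \in |a|$. By the Chinese remainder theorem, there is $b' \in A_{|a|}^\times$
that agrees to high order with $b$ at $x$, and with $1$ at the other points of
$|a|$. By (i) and Lemma~\ref{lem:Reciprocity},
\[
\langle \divf a, b \rangle_x = \sum_{y \in |a|} \langle \divf a, b' \rangle_y
= \sum_{y \in |b'|} \langle \divf b', a \rangle_y .
\]
At each $y \in |b'|$, the function $a - 1$ is regular and vanishes on the
components of $D$. As $D$ is reduced, it lies in $\sI_{D,y}$. So the last sum is
zero by (i).

Bimultiplicativity is now clear. For (1), take $a$ regular at $x$ and use (ii).
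For (2), first choose $a$ to be a unit on $|\beta|$. Then $\beta$ is a unit on
$|a|$, so we can choose $b$ to be a unit on $|a|$. Apply
Lemma~\ref{lem:Reciprocity}. The terms at points outside $|\alpha|$ on the left,
and outside $|\beta|$ on the right, vanish by (1).
\end{proof}

\subsection{Comparison with tame symbols}\label{sec:Tame}
We now work on the curve $D$. Fix a finite set $\Sigma \subset D$ that contains
the singular points and meets every component. Let
$R = \sO_{D,\Sigma} \subset K$, let $\wt R$ be its normalization, and let $J$ be
the Jacobson radical of $\wt R$. Since $\wt R/R$ has finite length, we can fix
$N \ge 1$ with $J^N \subset R$.

For $y \in D \setminus \Sigma$, the ring $\sO_{D,y}$ is a discrete valuation
ring. By Proposition~\ref{prop:Pairing}(1), pairing with a uniformizer defines a
homomorphism $\epsilon_y \colon k(y)^\times \to M$ such that
\begin{equation}\label{eqn:Epsilon}
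(\alpha,\beta)_y = v_y(\alpha)\, \epsilon_y(\beta(y))
\quad \mbox{whenever $v_y(\beta) = 0$.}
\end{equation}
Put
\[
\theta(\alpha,\beta) = \sum_{y \in D \setminus \Sigma}
\epsilon_y\big(\partial_y(\alpha,\beta)\big), \qquad
\Phi(\alpha,\beta) = \sum_{x \in \Sigma} (\alpha,\beta)_x .
\]
The first map is a Steinberg symbol on $K$. The second is defined on
$K^\times \times R^\times$.

\begin{lem}\label{lem:Compare}
One has $\Phi = -\theta$ on $K^\times \times R^\times$.
\end{lem}
\begin{proof}
Let $\Delta = \Phi + \theta$. By \eqref{eqn:Epsilon},
Proposition~\ref{prop:Pairing}(2) says exactly that $\Delta(\alpha,\beta) = 0$
when $|\alpha| \cap |\beta| = \emptyset$.

By weak approximation, the valuations of an element of $R^\times$ can be
prescribed at finitely many points of $D \setminus \Sigma$. Hence
$\Delta(\alpha,\beta) = \sum_{y} v_y(\alpha) \Delta_y(\beta)$ for unique
elements $\Delta_y(\beta) \in M$, which vanish when $v_y(\beta) = 0$. By
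uniqueness, each $\Delta_y \colon R^\times \to M$ is a homomorphism. So there
are constants $e_y \in M$ with
\begin{equation}\label{eqn:Defect}
\Delta(\alpha,\beta) = \sum_{y \in D \setminus \Sigma} v_y(\alpha)\, v_y(\beta)\, e_y .
\end{equation}

Fix $y$, and consider the normalization of the component of $D$ through $y$.
For every large $m$, Riemann--Roch gives a function $u$ on it with polar divisor
$m[y]$ that vanishes to order at least $N$ at the points over $\Sigma$. Extend
$u$ by zero on the other components, so that $u \in J^N$. Choose
$c \in k \setminus \{0,1\}$. Then $\alpha = c+u$ and $1-\alpha$ lie in $R^\times$.
We have $\Phi(\alpha,1-\alpha) = 0$ by Proposition~\ref{prop:Pairing}(1), and
$\theta(\alpha,1-\alpha) = 0$ by the Steinberg relation.

The functions $\alpha$ and $1-\alpha$ have no common zero, and their only pole
is $y$. So \eqref{eqn:Defect} gives $m^2 e_y = 0$. Using two consecutive values
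of $m$, we get $e_y = 0$.
\end{proof}

\begin{lem}\label{lem:Deep}
The symbol $\theta$ vanishes on $K^\times \times (1+J^{2N+1})$.
\end{lem}
\begin{proof}
The group $K^\times$ is generated by the elements $\alpha$ whose valuation at
each maximal ideal of $\wt R$ is $N$ or $N+1$. Such an $\alpha$ lies in $R$, and
$J^{2N+1} \subset \alpha J^N \subset \alpha R$. For
$\beta \in 1+J^{2N+1} \subset R^\times$, Proposition~\ref{prop:Pairing}(1)
therefore gives $\Phi(\alpha,\beta) = 0$. Apply Lemma~\ref{lem:Compare}.
\end{proof}

\begin{prop}\label{prop:Surface}
Assume that ${\rm char}(k) > 0$. Let $C \subset X$ be a smooth integral curve
not contained in $D$, and let $f \in k(C)^\times$ satisfy $f(x) = 1$ for all
$x \in C \cap D$. Then $[\divf(f)] = 0$ in $\CH_0(X|D)$.
\end{prop}
\begin{proof}
We may assume that $C$ meets $D$. Choose $\Sigma$ to contain $C \cap D$. The
ideal of $C$ in the regular semilocal ring $A_\Sigma$ has a generator $a$, and
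$a \in A^\times$. By the Chinese remainder theorem, $f$ lifts to some
$b \in A_\Sigma$ with $b(x) = 1$ for all $x \in \Sigma$. Then
$\bar b \in R^\times \cap (1+J)$. By \eqref{eqn:Local} and
Lemma~\ref{lem:Compare},
\[
[\divf(f)] = \sum_{x \in \Sigma} \langle C, b \rangle_x
= \Phi(\bar a, \bar b) = -\theta(\bar a, \bar b).
\]
This is zero by Lemma~\ref{lem:Deep} and Lemma~\ref{lem:Continuous}, applied to
$B = \wt R$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:Main} and~\ref{thm:Coeff}}\label{sec:Proofs}

\subsection{Positive characteristic case}\label{sec:Char-p}
Let $k$ be a perfect field of characteristic $p > 0$. To reduce to surfaces, we
use the following standard form of Bertini's theorem (compare \cite{KA}).

\begin{lem}\label{lem:Bertini}
Assume that $k$ is infinite. Let $Y$ be a smooth projective variety of dimension
$n \ge 3$, let $E \subset Y$ be a reduced divisor, and let $C \subset Y$ be a
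smooth integral curve not contained in $E$. Then there is a smooth divisor
$H \subset Y$ containing $C$ such that $E \cap H$ is a reduced divisor on $H$.
\end{lem}
\begin{proof}
For $m \gg 0$, the sections of $\sI_C(m)$ define an immersion of $Y \setminus C$
and generate the bundle $(\sI_C/\sI_C^2)(m)$ on $C$. Let $H$ be cut out by a
general section. Since the bundle has rank $n-1 > \dim C$, the induced section
is nowhere zero. So $H$ is smooth along $C$.

By Bertini's theorem, $H \setminus C$ and $(H \cap E_{\rm sm}) \setminus C$ are
smooth. Moreover, $H$ contains no component of $E$ and no positive-dimensional
component of $E_{\rm sing}$. Thus $E \cap H$ is a Cartier divisor on $H$ that is
smooth outside a closed set of dimension at most $n-3$. Being Cohen--Macaulay
and generically reduced, it is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(1)]
We show that each class \eqref{eqn:Generators} is zero. The curve $C$ is smooth,
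and an embedding $C \subset \P^r_k$ together with $\nu$ embeds it in
$X \times \P^r_k$. The divisor $D \times \P^r_k$ is reduced.

Suppose that $k$ is infinite. We apply Lemma~\ref{lem:Bertini} repeatedly,
keeping the connected component that contains $C$. This gives a smooth integral
projective surface $S \supset C$ and a morphism $g \colon S \to X$ extending
$\nu$, such that $g^*D$ is reduced. By Proposition~\ref{prop:Surface}, or by
definition if $g^*D$ is empty, $\divf(f)$ is zero in $\CH_0(S|g^*D)$. Applying
$g_*$ gives $[\nu_*\divf(f)] = 0$.

Suppose that $k$ is finite. Choose a prime $\ell \neq p$ that does not divide
the degree over $k$ of the constant field of $C$. The surface $S$ exists over
the $\Z_\ell$-extension of $k$, hence over an extension $k'$ of degree
$\ell^s > 1$. Apply Proposition~\ref{prop:Surface} to $C_{k'} \subset S$ and push
forward to $X$. This gives $\ell^s[\nu_*\divf(f)] = 0$. The class is also
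$p$-primary torsion by Lemma~\ref{lem:Kernel}, so it is zero.
\end{proof}

\subsection{Characteristic zero case}\label{sec:Char-0}
Let $k$ be algebraically closed of characteristic zero, and let $\tau \in k$ be
transcendental over $\Q$. Fix a derivation $\delta \colon k \to k$ with
$\delta(\tau) = 1$. Let $X = \P^2_k$ and $D = \{x_0x_1(x_0-x_1) = 0\}$. In the
coordinates $y = x_1/x_0$ and $z = x_2/x_0$, the complement $U$ is the part of
the affine plane where $y \neq 0,1$. Define a homomorphism
\[
\chi \colon \sZ_0(U) \to k, \qquad
[(y,z)] \mapsto \frac{z\,\delta(y)}{y(1-y)} .
\]

\begin{prop}\label{prop:Residue}
The map $\chi$ factors through $\CH_0(X|D)$.
\end{prop}
\begin{proof}
Consider the absolute differential form
\[
\omega = \frac{z\,dy}{y(1-y)} =
\frac{x_2\,(x_0\,dx_1 - x_1\,dx_0)}{x_0x_1(x_0-x_1)} .
\]
On each chart $x_i = 1$, let $t = x_0x_1(x_0-x_1)$ be the equation of $D$. Then
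$t\omega$ and $\omega \wedge dt$ are regular. Indeed, $\omega \wedge dt$ is zero
for $i = 0,1$, and equals $-3\,dx_0 \wedge dx_1$ for $i = 2$ by Euler's formula.

Let $\nu \colon C \to X$ be a test curve with function field $F$, and let $f$
have modulus $\nu^*D$. We omit $\nu^*$ on functions and forms. Extend $\delta$
to a derivation of $F$, and define an $F$-linear map
\[
\iota \colon \Omega^2_{F/\Z} \to \Omega^1_{F/k}, \qquad
du \wedge dv \mapsto \delta(u)\,dv - \delta(v)\,du .
\]
Two extensions of $\delta$ differ by a $k$-derivation, and $\Omega^1_{F/k}$ has
dimension one. So $\iota$ is independent of the extension.

To compute at $P \in C$, choose a uniformizer $s$ and use the extension with
$\delta(s) = 0$. Since $F/k(s)$ is separable, this extension acts on
$F \subset k((s))$ coefficient by coefficient. Thus it preserves $\sO_{C,P}$, and
$\delta(u)(P) = \delta(u(P))$ for $u \in \sO_{C,P}$. In particular, $\iota$
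sends forms that come from $\Omega^2_{\sO_{C,P}/\Z}$ to forms regular at $P$.

Put $\eta = \iota(\omega \wedge df/f)$. If $\nu(P) \in D$, then $f = 1+tr$ with
$r \in \sO_{C,P}$, and
\[
\omega \wedge df = (t\omega) \wedge dr + r\,\omega \wedge dt .
\]
So $\eta$ is regular at $P$. If $\nu(P) \in U$, then $\omega$ is regular at $P$,
and
\[
\eta = v_P(f)\,\frac{z\,\delta(y)}{y(1-y)}\,\frac{ds}{s} + \mbox{(regular form)} .
\]
So ${\rm Res}_P(\eta) = v_P(f)\,\chi([\nu(P)])$. The residue theorem on $C$ now
gives $\chi(\nu_*\divf(f)) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(2)]
The line $x_1 = \tau x_0$ meets $D$ only at $(0:0:1)$, where the function
$(z-1)/z$ on this line takes the value $1$. Hence its divisor
$[(\tau,1)] - [(\tau,0)]$ is zero in $H^{sus}_0(U)$. But $\chi$ sends this cycle
to $1/(\tau(1-\tau)) \neq 0$. By Proposition~\ref{prop:Residue}, it is not zero
in $\CH_0(X|D)$.
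\end{proof}

\subsection{Coefficients}\label{sec:Coeff}
Here $k$ and $D$ are arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:Coeff}]
The map $\lambda_{X|D}$ is surjective. By Lemma~\ref{lem:Kernel}, its kernel
vanishes after inverting $p$ in characteristic $p$, and lies in $m\,\CH_0(X|D)$
in characteristic zero.
\end{proof}

\end{document}
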